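# A short Patterson–Sullivan construction of equilibrium states in rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a Hölder potential with a pressure gap, for the geodesic flow of a closed rank one manifold of nonpositive curvature. Under either of two additional hypotheses, W. Wu constructed Patterson–Sullivan measures for $F$ and showed that they yield its equilibrium state. We give a short elementary proof that needs neither hypothesis. We also prove that these measures are unique up to scale, and obtain the exact asymptotic for the weighted number of closed geodesics.

## 1. Introduction

Let $M=X/\Gamma$ be a closed connected manifold of nonpositive curvature and dimension at least two, with universal cover $X$. Write $\bar X=X\cup\partial X$ for the visual compactification, $g^t$ for the geodesic flow and $\pi$ for the footpoint map. The geodesic of a unit vector $v$ is $c_v$, with endpoints $v^\pm$.

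A geodesic is *regular* if it has no nonzero normal parallel Jacobi field. Regular vectors form an open set $\mathrm{Reg}$ with complement $\mathrm{Sing}$; we use these names in both $SM$ and $SX$. Throughout, $M$ has rank one, meaning $\mathrm{Reg}\ne\emptyset$, and $F:SM\to\mathbb R$ is a Hölder function with the **pressure gap**
$$P(\mathrm{Sing},F)<P(F).$$

Put $\varphi=F-P(F)$. Fix $o\in X$ and let $|\gamma|=d(o,\gamma o)$. Let $c_{xz}$ be the unit speed geodesic from $x$ to $z$, and $\int_x^zf$ the integral of $f$ along its velocity. Let $\delta_F$ be the critical exponent of the Poincaré series $\sum_\gamma e^{\int_o^{\gamma o}(F-s)}$.

The function $b_z(x)=d(x,z)-d(o,z)$ extends continuously to $z\in\bar X$. For $z\in X$ and $\xi\in\partial X$ set
$$k(x,z)=\exp\Big(\int_x^z\varphi-\int_o^z\varphi\Big),\qquad
k(x,\xi)=\exp\lim_{t\to\infty}\Big(\int_x^{c_{x\xi}(t+b_\xi(x))}\varphi-\int_o^{c_{o\xi}(t)}\varphi\Big).$$
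Call $\xi$ *admissible* if this limit exists in $\mathbb R$ for all $x$. Admissibility is $\Gamma$-invariant, and
$$k(\gamma x,\gamma\xi)=k(x,\xi)\,k(\gamma o,\gamma\xi),\qquad k(x,\xi)=e^{\int_x^y\varphi}k(y,\xi)\quad\text{for }y\in[x,\xi).\tag{1}$$

A *density* for $F$ is a family $(\mu_x)_{x\in X}$ of Borel measures on $\partial X$ such that $\mu_o$ is finite and nonzero, almost every point is admissible, and
$$\gamma_*\mu_x=\mu_{\gamma x},\qquad d\mu_x=k(x,\cdot)\,d\mu_o .$$
In the notation of [W], $k(q,\xi)/k(p,\xi)=e^{-C_{\varphi,\xi}(q,p)}$. So, once $\delta_F=P(F)$ is known, this is a $\delta_F$-dimensional Busemann density.

A check accent marks objects attached to $\check F(v)=F(-v)$, which has the same pressure and the same gap. Densities for $\check F$ and $F$ define a measure on $\mathrm{Reg}\subset SX$:
$$d\tilde m(v)=\check k(\pi v,v^-)\,k(\pi v,v^+)\,d\check\mu_o(v^-)\,d\mu_o(v^+)\,dt.\tag{2}$$

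### Previous results

The construction originates with Patterson [P] and Sullivan [S]. For potentials in negative curvature see [PPS]. In rank one with $F=0$ it is due to Knieper [K], and the asymptotic count of closed geodesics is due to Ricks [Ri].

Under the pressure gap, $F$ has a unique equilibrium state [BCFT, Theorem A]. It has the Kolmogorov property [CT, Theorem A] and is Bernoulli [ALP].

The only Patterson–Sullivan construction of this state that I know is Wu's [W, Theorems A and B]. His existence theorem assumes one of the following:

- **(A)** $\sum_{n-1<|\gamma|\le n}e^{\int_o^{\gamma o}F}\ge Ce^{n\delta_F}$ for some $C>0$;
- **(B)** $F$ is constant near $\mathrm{Sing}$.

He leaves open whether (2) is locally finite, and obtains the equilibrium state by normalizing its restriction to an invariant set. He deduces equidistribution of closed geodesics. When $P(F)>0$, he also bounds their weighted number asymptotically between $e^{\delta_Ft}/(\delta_Ft)$ and $C$ times this, with $1\le C\le\infty$ [W, Theorems D and E].

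### Results

The pressure gap is our only hypothesis.

**Theorem 1.**

(a) *We have $\delta_F=P(F)$, the Poincaré series diverges at $\delta_F$, and $F$ has a density consisting of finite measures.*

(b) *For the densities so constructed, $\tilde m$ is nonzero, locally finite, and invariant under $\Gamma$ and the flow. Its normalized quotient $m$ on $SM$ is the unique equilibrium state of $F$.*

**Theorem 2.** *The density is unique up to a constant factor. Hence Theorem 1(b) holds for arbitrary densities.*

A unique equilibrium state is ergodic, so its normalized restriction to any invariant set of positive measure is itself. Theorems 1 and 2 therefore contain Wu's Theorems A and B.

Let $\mathcal C$ contain one closed geodesic from each nontrivial free homotopy class of oriented loops, and let $\ell(c)$ denote length.

**Theorem 3.** *For $f\in C(SM)$ and $h\in C_c(\mathbb R)$,*
$$\lim_{t\to\infty}\sum_{c\in\mathcal C}e^{\int_c\varphi}\,h(\ell(c)-t)\int_cf=\int_{\mathbb R}h\cdot\int f\,dm.\tag{3}$$
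*In particular, for each $\epsilon>0$ the geodesics with $t-\epsilon<\ell(c)\le t$, weighted by $e^{\int_cF}$, equidistribute to $m$. If $P(F)>0$, then*
$$\sum_{c\in\mathcal C,\ \ell(c)\le t}e^{\int_cF}\sim\frac{e^{P(F)t}}{P(F)\,t}.$$
*Moreover, the inequality in (A) always holds for large $n$.*

This gives Wu's Theorem D, and his Theorem E with the value $C=1$ that he expected. We do not reprove the Bernoulli property.

### Method

Theorem 1 is proved in §§2–5. We give each $\gamma$ the *largest* weight of a segment from a fixed ball $D$ to $\gamma D$. Such weights can be split along a segment with no distortion estimate. One splitting shows that segments with poor hyperbolicity carry a small *proportion* of the total weight (Proposition 5). This is why no lower bound like (A) is needed. The same weights give a maximal inequality, from which Jensen's inequality gives the equilibrium property.

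This replaces the three classes of uniformly regular points in [W] and the separate treatment of (A) and (B). We also avoid specification estimates, the Pliss lemma, pressure on noncompact sets, Patterson's modified series, the Hopf argument and Katok's entropy formula.

Several ideas are borrowed. Measuring hyperbolicity by integrals over the two ends of a segment comes from [BCFT]. Lowering the potential on a compact set is modelled on strong positive recurrence [GST]. Lemma 1 adapts Manning's argument [Man]. Section 6 follows Sullivan's use of shadows, and §7 follows the mixing method of Margulis [Mar] and Roblin [Ro].

### Background used

We use convexity of the distance between geodesics, angle comparison, the flat strip theorem and the variational principle. We also use that the Sasaki distance on $SX$ is bi-Lipschitz equivalent to $\max_{-1\le t\le0}d(c_v(t),c_w(t))$.

We need three classical facts of Ballmann ([B1]; [B2, Chapter III, especially Lemmas 3.1 and 3.2]). Let $c$ be a regular geodesic in $X$.

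- **(F1)** For $\epsilon>0$ there are neighbourhoods $U,V\subset\bar X$ of $c(-\infty),c(+\infty)$ such that every point of $U$ is joined to every point of $V$ by a geodesic, and every such geodesic passes within $\epsilon$ of $c(0)$.
- **(F2)** $\Gamma$ acts minimally on $\partial X$.
- **(F3)** If $\gamma_n^{\pm1}o\to c(\pm\infty)$, then for large $n$ the $\gamma_n$ have axes whose endpoints converge to $c(\pm\infty)$.

By (F1) and the flat strip theorem, the set $\mathcal R$ of endpoint pairs of regular geodesics is open, and $v\mapsto(v^-,v^+,b_{v^-}(\pi v))$ is a homeomorphism $\mathrm{Reg}\to\mathcal R\times\mathbb R$. We write its inverse as $[\xi,\eta,s]$. By (F2), both projections of $\mathcal R$ equal $\partial X$.

From [BCFT] we use only uniqueness of the equilibrium state. From [CT] we use only that it is mixing and has positive entropy, and only in §7.

The letter $C$ denotes positive constants that may change from line to line.

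## 2. Maximal weights

Fix $R\ge\operatorname{diam}M+1$ and let $D$ be the closed ball of radius $R$ about $o$. For $f\in C(SM)$ put $S_tf=\int_0^tf\circ g^s\,ds$ and
$$w_f(\gamma)=\max_{x\in D,\ y\in\gamma D}e^{\int_x^yf},\qquad V_t(\gamma)=\{v\in SX:\pi v\in D,\ \pi g^tv\in\gamma D\}.$$
Let $A_n=\{\gamma:n\le|\gamma|<n+1\}$. For a closed invariant set $E\subset SM$, identified with its lift, put
$$a_n(E,f)=\sum_\gamma\ \max_{V_n(\gamma)\cap E}e^{S_nf},\qquad a_n(f)=a_n(SM,f).$$
Here $\max\emptyset=0$, so the sum is finite.

**Lemma 1.** *We have $P(E,f)=\lim\frac1n\log a_n(E,f)=\inf_{n\ge1}\frac1n\log a_n(E,f)$. Also*
$$C^{-1}\sum_{\gamma\in A_n}w_f(\gamma)\le a_n(f)\le\sum_{||\gamma|-n|\le2R}w_f(\gamma).\tag{4}$$

*Proof.* If $v\in V_{n+l}(\gamma)$ and $\pi g^nv\in\alpha D$, then $v\in V_n(\alpha)$ and $\alpha^{-1}g^nv\in V_l(\alpha^{-1}\gamma)$. Thus $a_{n+l}\le a_na_l$, so the limit exists and equals the infimum.

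Pressure can be computed from $\epsilon$-separated sets for the metrics $d_n(v,w)=\max_{0\le t\le n}d(c_v(t),c_w(t))$ on $SM$. Fix $\epsilon<\operatorname{inj}M$.

Lift a separated subset of $E$ to vectors over $D$. By convexity, the lifts lying in one $V_n(\gamma)$ have $\epsilon$-separated endpoint pairs in $D\times\gamma D$. There are therefore at most $C_\epsilon$ of them. So the sum of $e^{S_nf}$ over the separated set is at most $C_\epsilon a_n(E,f)$.

Conversely, pick a maximizer $v_\gamma$ in each nonempty $V_n(\gamma)\cap E$. If the projections of $v_\gamma,v_{\gamma'}$ are $\epsilon$-close for $d_n$, then some $\beta\in\Gamma$ satisfies $|\beta|,|\gamma^{-1}\beta\gamma'|\le2R+\epsilon$. Given $\gamma$, this leaves boundedly many $\gamma'$. So the maximizers split into a bounded number of separated sets. This proves the pressure formula.

The right inequality in (4) is immediate. For the left one, take $\gamma\in A_n$ and extend or shorten a maximizing segment to length $n$. Its integral changes by a bounded amount, and it now ends in some $\alpha D$ with $|\alpha^{-1}\gamma|\le4R+1$. Each $\alpha$ arises boundedly often. ∎

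Write $w=w_\varphi$ and $Z(s)=\sum_\gamma w(\gamma)e^{-s|\gamma|}$. Since $P(\varphi)=0$, the numbers $a_n(\varphi)$ are at least $1$ and grow subexponentially. Hence
$$\frac1{Cs}\le Z(s)<\infty\qquad(0<s\le1).\tag{5}$$

The next lemma is the only place where the construction uses the pressure gap.

**Lemma 2.** *There are $\kappa>0$ and a Lipschitz function $\lambda\ge0$ on $SM$, compactly supported in $\mathrm{Reg}$ and with $\lambda(-v)=\lambda(v)$, such that $\psi=\lambda-\kappa$ satisfies $P(\varphi-\psi)<0$. Consequently $u=w_{\varphi-\psi}$ is summable over $\Gamma$.*

*Proof.* If $\mathrm{Sing}=\emptyset$, take $\lambda=1$ and $\kappa=1/2$. Otherwise the gap gives an $n$ with $a_n(\mathrm{Sing},\varphi)<1$. Put $\lambda_j=\max\{j\,d(\cdot,\mathrm{Sing})-1,0\}$, using the Sasaki distance.

As $j\to\infty$, the continuous functions $e^{S_n(\varphi-\lambda_j)}$ decrease to $e^{S_n\varphi}1_{\mathrm{Sing}}$. Their maxima on each compact set $V_n(\gamma)$ therefore decrease to the maximum of the limit. So $a_n(\varphi-\lambda_j)<1$ for some $j$, and $P(\varphi-\lambda_j)<0$ by Lemma 1. Take $\lambda=\lambda_j$ and $\kappa$ small. Summability follows from (4). ∎

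## 3. Good segments carry most of the weight

A segment or ray starting at $x$ is **$L$-good at $x$** if $\int_x^y\psi\ge-L$ for every point $y$ on it. For $L\in\mathbb N$ define
$$Y_L=\{z\in\bar X:[o,z]\text{ is $L$-good at }o\},\qquad \Lambda=\partial X\cap\bigcup_LY_L,$$
$$\Gamma_L=\{\gamma:[o,\gamma o]\text{ is $L$-good at both ends}\}.$$
Each $Y_L$ is compact.

**Lemma 3.** *Given $L,r$, there are $C,a>0$ with the following property. Let $[x,z]$ be $L$-good at $x$, of length $T\in(0,\infty]$, and let $c=c_{xz}$. Let $x'\ne z$ with $d(x,x')\le r$. Parametrize the geodesic $c'$ from $x'$ to $z$ as $c'(t)=c_{x'z}(t+b_z(x')-b_z(x))$. Then*
$$d(\dot c(t),\dot c'(t))\le Ce^{-at}\qquad(0\le t<T).$$

*Proof.* The case $T=\infty$ follows from the finite case by applying it to $z_n=c(n)$ and passing to the limit. So let $T<\infty$. Then $\rho(t)=d(c(t),c'(t))$ is convex and vanishes at $T$. It is thus nonincreasing on $(-\infty,T]$, and $\rho(0)\le2r$. Put $K=\operatorname{supp}\lambda$.

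*Claim.* There is $\tau>0$, depending only on $K$ and $r$, such that $\rho(s)\le\frac12\rho(s-\tau)$ whenever $s\in[0,T]$ and $\dot c(s)$ projects into $K$.

Suppose not. After shifting time we obtain pairs $c_n,c_n'$ meeting at times $T_n\ge0$, with $\dot c_n(0)$ over $K$, $\rho_n(0)\le2r$ and $\rho_n(-n)<2\rho_n(0)$. Convexity forces $T_n>n$, so
$$\rho_n\le2\rho_n(0)\quad\text{on }[-n,n].$$
The isosceles triangle with vertices $c_n(0),c_n'(0),c_n(T_n)$ has both base angles at most $\pi/2$. Translating by $\Gamma$ and taking a subsequence, we may assume $c_n\to c_\infty$ and $c'_n\to c'_\infty$, with $c_\infty$ regular.

If $\lim\rho_n(0)>0$, the two limits stay a bounded distance apart. The angle bounds prevent one from being a time shift of the other. So they bound a flat strip, contradicting regularity.

If $\rho_n(0)\to0$, the initial vectors are $O(\rho_n(0))$ apart. By smoothness of the flow, the fields $\rho_n(0)^{-1}\exp_{c_n(t)}^{-1}c_n'(t)$ subconverge to a Jacobi field $J$ along $c_\infty$, with $|J(0)|=1$ and $|J|\le2$ on $\mathbb R$. The two angle bounds give $J(0)\perp\dot c_\infty(0)$. Since $(|J|^2)''\ge2|J'|^2$, a bounded Jacobi field is parallel. This again contradicts regularity, and proves the claim.

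By goodness, $\dot c$ spends time at least $(\kappa t-L)/\|\lambda\|_\infty$ over $K$ during $[0,t]$. Among these times we can choose $N\ge(\kappa t-L)/(\tau\|\lambda\|_\infty)$ that are pairwise at least $\tau$ apart. The claim gives $\rho(t)\le2^{1-N}\cdot2r$. Finally, $d(\dot c(t),\dot c'(t))\le C\rho(t-1)$. ∎

**Corollary 4.**

(a) *Points of $\Lambda$ are admissible, and $k$ is continuous on each $X\times Y_L$.*

(b) *Given $L,r$, there is $L'$ such that, if $[x,y]$ is $L$-good at both ends and $d(x,x'),d(y,y')\le r$, then $[x',y']$ is $L'$-good at both ends and $\big|\int_{x'}^{y'}\varphi-\int_x^y\varphi\big|\le L'$.*

(c) *The set $\Lambda$ is $\Gamma$-invariant, and every geodesic with an endpoint in $\Lambda$ is regular.*

*Proof.* In Lemma 3, every Hölder function $f$ satisfies
$$\int_t^T|f(\dot c(s))-f(\dot c'(s))|\,ds\le Ce^{-a't},\tag{6}$$
with $C,a'>0$ depending only on $f,L,r$. Also $x'=c'(t_0)$ with $|t_0|\le r$.

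(a) For $d(o,x)\le r<t<d(o,z)$, the difference $\int_x^{c_{xz}(t+b_z(x))}\varphi-\int_o^{c_{oz}(t)}\varphi$ is continuous in $(x,z)$. By (6), for $z\in Y_L$ the quantity $\log k(x,z)$ exists and is within $Ce^{-a't}$ of this difference.

(b) Move one endpoint at a time, applying (6) to $\psi$ and to $\varphi$ or $\check\varphi$. Degenerate segments cause only bounded errors.

(c) By (6), every ray ending in $\Lambda$ is $L'$-good for some $L'$. A singular ray is not, since $\psi=-\kappa$ along it. ∎

By (b),
$$e^{\int_o^{\gamma o}\varphi}\le w(\gamma)\le C_L\,e^{\int_o^{\gamma o}\varphi}\qquad(\gamma\in\Gamma_L).\tag{7}$$

Here is the key estimate. Put $W_n=\sum_{\gamma\in A_n}w(\gamma)$. Part (ii) is needed only in §7.

**Proposition 5.** *There are numbers $\epsilon_L\to0$ such that, for all $0<s\le1$ and $n\ge0$,*
$$\text{(i)}\ \sum_{\gamma\notin\Gamma_L}w(\gamma)e^{-s|\gamma|}\le\epsilon_LZ(s),\qquad
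\text{(ii)}\ \sum_{\gamma\in A_n\setminus\Gamma_L}w(\gamma)\le\epsilon_L\max_{i\le n+6R+1}W_i.$$

*Proof.* Fix $N$. Let $[x,y]$ be a segment realizing $w(\gamma)$. By Corollary 4(b), if $L$ is large in terms of $N$ and $\gamma\notin\Gamma_L$, this segment fails to be $N$-good at one of its ends.

Suppose it fails at $x$, so that $\int_x^p\psi<-N$ for some $p\in[x,y]$. Choose $\alpha$ with $p\in\alpha D$ and write $\gamma=\alpha\beta$. Then
$$w(\gamma)=e^{\int_x^p\psi}\,e^{\int_x^p(\varphi-\psi)}\,e^{\int_p^y\varphi}\le e^{-N}u(\alpha)w(\beta),\qquad\big||\alpha|+|\beta|-|\gamma|\big|\le6R.$$
If it fails at $y$, the same bounds hold with $\gamma=\beta\alpha$.

Each pair $(\alpha,\beta)$ serves at most two elements $\gamma$. So the sum in (i) is at most $2e^{6R-N}\|u\|_1Z(s)$. In (ii), for fixed $\alpha$ the length $|\beta|$ lies in an interval of length $12R+1$ and is at most $n+6R+1$. So that sum is at most $Ce^{-N}\|u\|_1\max_{i\le n+6R+1}W_i$. Since $N$ is arbitrary, both claims follow. ∎

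## 4. Proof of Theorem 1(a)

For $0<s\le1$ define measures on $\bar X$ by
$$\mu_{x,s}=\frac1{Z(s)}\sum_\gamma e^{\int_x^{\gamma o}(\varphi-s)}\,\delta_{\gamma o}.$$
Then $\gamma_*\mu_{x,s}=\mu_{\gamma x,s}$ and $d\mu_{x,s}(z)=k(x,z)e^{-sb_z(x)}d\mu_{o,s}(z)$. For $x\in D$, the definition of $w$ and Proposition 5(i) give
$$\mu_{x,s}(\bar X)\le e^R,\qquad\mu_{x,s}(\bar X\setminus Y_L)\le e^R\epsilon_L.\tag{8}$$

Take one $L$ with $\epsilon_L\le\frac12$. Then (7) gives $\mu_{o,s}(\bar X)\ge1/(2C_L)$. So the Poincaré series at $P(F)+s$ is comparable to $Z(s)$, uniformly in $s$. By (5), $\delta_F=P(F)$ and the series diverges there.

Choose $s_j\downarrow0$ so that, for every $L$, the restrictions $\mu_{o,s_j}|_{Y_L}$ converge weakly to a measure $\mu^L$. Since $Z(s_j)\to\infty$, this measure lives on $Y_L\cap\partial X$. The $\mu^L$ increase to a finite nonzero measure $\mu_o$ carried by $\Lambda$.

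For $x\in D$, Corollary 4(a) gives $\mu_{x,s_j}|_{Y_L}\to k(x,\cdot)\mu^L$. Letting $L\to\infty$ and using (8), we get
$$\mu_{x,s_j}\to k(x,\cdot)\mu_o.$$
By equivariance, the finite measure $\mu_x=\lim_j\mu_{x,s_j}$ exists for every $x\in X$, and $\gamma_*\mu_x=\mu_{\gamma x}$.

The identity $d\mu_y/d\mu_x=k(y,\cdot)/k(x,\cdot)$ holds for $x,y\in D$. By (1) it holds for $x,y$ in any one translate of $D$. The interiors of these translates cover the connected space $X$, so it holds for all $x,y$. Thus $(\mu_x)$ is a density. ∎

The construction also gives a maximal inequality. The function $H(z)=\max_{x\in D}k(x,z)$ is continuous on each $Y_L$, and $H(\gamma o)e^{\int_o^{\gamma o}\varphi}\le w(\gamma)$. Hence $\int H\,d\mu_{o,s}\le1$. Passing to $\mu^L$ and letting $L\to\infty$ gives $\int H\,d\mu_o\le1$. By (1) and equivariance,
$$\int\max_{y\in\gamma D}k(y,\eta)\,d\mu_o(\eta)=\int H(\gamma^{-1}\eta)\,d\mu_{\gamma o}(\eta)=\int H\,d\mu_o\le1\qquad(\gamma\in\Gamma).\tag{9}$$

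## 5. Proof of Theorem 1(b)

Apply §4 also to $\check F$, with the same $\psi$. Put $Q(v)=\check k(\pi v,v^-)k(\pi v,v^+)$. By (1), $Q$ is constant along geodesics, so $\tilde m$ is flow invariant. By (1) and equivariance, it is $\Gamma$-invariant.

The supports of $\mu_o$ and $\check\mu_o$ are $\Gamma$-invariant, so they equal $\partial X$ by (F2). Since $\mathcal R$ is open and nonempty, $\tilde m\neq0$. By Corollary 4(c), nothing is lost by defining (2) only on regular geodesics.

Let $t\ge0$. For $\tilde m$-almost every $v\in V_t(\gamma)$, identity (1) gives
$$e^{-S_t\varphi(v)}Q(v)=\check k(\pi v,v^-)\,k(\pi g^tv,v^+)\le\check H(v^-)\max_{y\in\gamma D}k(y,v^+).$$
A geodesic spends time at most $2R$ in $D$. So (9) yields
$$\int_{V_t(\gamma)}e^{-S_t\varphi}\,d\tilde m\le2R.\tag{10}$$
Taking $t=0$ and $\gamma=\mathrm{id}$ shows that $\tilde m(\pi^{-1}D)<\infty$. Thus $\tilde m$ is locally finite, and the probability measure $m$ is defined.

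Let $\mathcal P$ be a finite Borel partition of $SM$ into sets of $d_1$-diameter less than $\min\{1,\operatorname{inj}M\}$. Each atom $A$ of $\mathcal P_n=\bigvee_{i=0}^{n-1}g^{-i}\mathcal P$ satisfies the same bound for $d_n$. Since $R\ge\operatorname{diam}M+1$, it lifts into a single $V_n(\gamma)$. So $\int_Ae^{-S_n\varphi}dm\le C$, with $C$ independent of $n$ and $A$. When $m(A)>0$, Jensen's inequality gives
$$\log m(A)-\frac1{m(A)}\int_AS_n\varphi\,dm\le\log C.$$
Multiply by $m(A)$ and sum over the atoms:
$$-\sum_{A\in\mathcal P_n}m(A)\log m(A)+n\int\varphi\,dm\ge-\log C.$$
Dividing by $n$ and letting $n\to\infty$ gives $h_m(g^1)+\int F\,dm\ge P(F)$. So $m$ is an equilibrium state, and it is the only one by [BCFT, Theorem A]. ∎

## 6. Proof of Theorem 2

Let $\mathcal O_r(z,y)$ be the set of $\xi\in\partial X$ such that $[z,\xi)$ passes within distance $r$ of $y$. Let $(\nu_x)$ be any density.

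**Lemma 6.** *There are $r,C$ such that, for all $z\in X$ outside a compact set,*
$$\nu_z(\mathcal O_r(z,o))\ge C^{-1}\min_{d(o,y)\le r}e^{\int_z^y\varphi}.$$

*Proof.* It suffices to prove this for $z\in U\cap X$, where $U\subset\bar X$ is a single open set meeting $\partial X$. Indeed, by equivariance it then holds on $\gamma U$ with any radius at least $r+|\gamma|$, and finitely many translates of $U$ cover $\partial X$ by (F2).

Let $\xi$ be admissible. The positive function $k(\cdot,\xi)$ is a pointwise limit of continuous functions, so its continuity points are dense by Baire's theorem. Choose such a point $x$ in the nonempty open set where $c_{x\xi}$ is regular.

By (F1), there are a neighbourhood $U$ of $c_{x\xi}(-\infty)$ and an integer $r$ such that every ray $[z,\xi)$ with $z\in U\cap X$ contains a point $y$ with $d(o,y)\le r$ and $k(y,\xi)\ge1/r$. By (1), for all these $z$,
$$\xi\in\mathcal O_r(z,o),\qquad k(z,\xi)\ge r^{-1}\min_{d(o,y)\le r}e^{\int_z^y\varphi}.$$
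We may take $U$ from a countable base. Then one pair $(U,r)$ serves a set of $\xi$ of positive outer $\nu_o$-measure. Integrating $k(z,\cdot)$ over $\mathcal O_r(z,o)$ proves the lemma. ∎

Take $z=\gamma^{-1}o$ and use Corollary 4(b). For all but finitely many $\gamma\in\Gamma_L$ we get
$$w(\gamma)\le C_L\,\nu_o(\mathcal O_r(o,\gamma o)).$$
For $\gamma\in A_n$ these shadows overlap boundedly, because $\xi\in\mathcal O_r(o,\gamma o)$ forces $d(\gamma o,c_{o\xi}(n))\le2r+1$. Moreover, as $n\to\infty$ they become uniformly close to $\gamma o$ in $\bar X$. So for continuous $f:\bar X\to[0,1]$,
$$\limsup_{n\to\infty}\sum_{\gamma\in A_n\cap\Gamma_L}w(\gamma)f(\gamma o)\le C_L\int f\,d\nu_o.\tag{11}$$
Sum over $n$ with weights $e^{-s_jn}/Z(s_j)$ and let $j\to\infty$. By (5) and Proposition 5(i),
$$\int f\,d\mu_o\le C_L\int f\,d\nu_o+\epsilon_L.$$
This extends to indicators of Borel sets by approximation in $L^1(\mu_o+\nu_o)$. Hence $\mu_o\ll\nu_o$ for **every** density $\nu$.

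Now scale $\nu$ so that $\nu_o$ and $\mu_o$ have equal mass. Suppose that $\sigma=\nu_o-\mu_o\ne0$. Its positive and negative parts $\sigma^\pm$ are then nonzero and mutually singular. Since $\gamma_*\sigma=k(\gamma o,\cdot)\sigma$ and $k>0$, the same identity holds for $\sigma^\pm$. So both families $k(x,\cdot)\sigma^\pm$ are densities. But $\mu_o$ cannot be absolutely continuous with respect to both $\sigma^+$ and $\sigma^-$. ∎

## 7. Proof of Theorem 3

Rescale $\mu$ so that the quotient of $\tilde m$ is exactly $m$. This changes (9) and (10) only by constant factors.

We may enlarge $R$ at will: $\psi$ and $\Gamma_L$ stay fixed, and by Theorem 2 the construction gives the same densities up to scale. So any given compactly supported function on $SX$ may be assumed to be supported over $D$. All test functions below are nonnegative.

### Step 1: Annuli have bounded weight

By (11), $\sum_{A_n\cap\Gamma_L}w\le C_L$ for all $n$. For $0<s\le1$, the number $B_s=\sup_ne^{-sn}W_n$ is finite by (5). Proposition 5(ii) gives
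$$B_s\le C_L+\epsilon_Le^{6R+1}B_s.$$
Fix a large $L$, absorb the last term and let $s\to0$. We obtain $\sup_nW_n<\infty$, and hence, for all $n$ and $L$,
$$W_n\le C,\qquad\sum_{\gamma\in A_n\setminus\Gamma_L}w(\gamma)\le C\epsilon_L.\tag{12}$$

### Step 2: Limits of orbit sums

Put $p_t(\gamma)=(\gamma^{-1}o,\gamma o,|\gamma|-t)\in\bar X\times\bar X\times\mathbb R$. By (12), every sequence $t\to\infty$ has a subsequence along which, for every $L$, the measures
$$\sum_{\gamma\in\Gamma_L}e^{\int_o^{\gamma o}\varphi}\,\delta_{p_t(\gamma)}$$
converge vaguely to some $\theta^L$. These limits increase to a locally finite measure $\theta$ carried by $\Lambda\times\Lambda\times\mathbb R$.

Call $(\gamma_n,t_n)$ a *test sequence* with limit $p=(\xi',\eta',\tau)$ if all $\gamma_n$ lie in one $\Gamma_L$, $t_n\to\infty$ and $p_{t_n}(\gamma_n)\to p$. Suppose that numbers $I_t(\gamma)$ and a function $J$ satisfy:

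- $0\le I_t(\gamma)\le Cw(\gamma)$, and $I_t(\gamma)=0$ unless $||\gamma|-t|\le C$;
- $e^{-\int_o^{\gamma_no}\varphi}I_{t_n}(\gamma_n)\to J(p)$ for every test sequence.

Then, along our subsequence,
$$\sum_\gamma I_t(\gamma)\to\int J\,d\theta.\tag{13}$$

To see this, fix $L$. The limits of test sequences in $\Gamma_L$ form a closed set carrying $\theta^L$. On this set $J$ has compact support, and it is continuous by a diagonal argument. Extend it to a continuous compactly supported function $J_L$. By compactness, $e^{-\int_o^{\gamma o}\varphi}I_t(\gamma)-J_L(p_t(\gamma))\to0$ uniformly on $\Gamma_L$. So the sum over $\Gamma_L$ tends to $\int J\,d\theta^L$. The remaining sum is $O(\epsilon_L)$ by (12), which proves (13).

We also record a consequence of Corollary 4(a),(b). Along a test sequence, if $x_n\to x$ and $y_n\to y$ in $X$, then
$$\exp\Big(\int_{x_n}^{\gamma_ny_n}\varphi-\int_o^{\gamma_no}\varphi\Big)=k(x_n,\gamma_ny_n)\,\check k(y_n,\gamma_n^{-1}o)\to k(x,\eta')\,\check k(y,\xi').\tag{14}$$

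For $(\xi,\eta)\in\mathcal R$ put $G(\xi,\eta)=b_\xi(x)+b_\eta(x)$, where $x$ is any point on the geodesic joining them. The function $G$ is continuous.

### Step 3: Mixing identifies the limit

We show that $\theta$ equals $\theta_0=\check\mu_o\otimes\mu_o\otimes d\tau$. For $f_1,f_2\in C_c(SX)$ supported in $\mathrm{Reg}$, let
$$I_t(\gamma)=\int f_1(v)f_2(\gamma^{-1}g^tv)\,d\tilde m(v).$$
The first condition of Step 2 follows from (10).

Substitute $v=[\xi,\gamma\eta,s]$, and write $v'=\gamma^{-1}g^tv$, $x=\pi v$, $y=\pi v'$. By (1) and equivariance,
$$I_t(\gamma)=\iiint f_1(v)f_2(v')\,\check k(x,\xi)\,k(y,\eta)\,e^{\int_x^{\gamma y}\varphi}\,ds\,d\check\mu_o(\xi)\,d\mu_o(\eta).$$
The integrand is understood to be zero where $v$ is undefined. For $\gamma\in\Gamma_L$, after division by $e^{\int_o^{\gamma o}\varphi}$ it is dominated by the integrable function $C_L\check H(\xi)H(\eta)1_{|s|\le R}$.

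Fix $\xi,\eta\in\Lambda$ and $s$, and follow a test sequence. If the integrand is nonzero infinitely often, then $v$ and $v'$ subconverge to regular vectors with endpoints $(\xi,\eta')$ and $(\xi',\eta)$. So the integrand eventually vanishes unless both pairs lie in $\mathcal R$.

Suppose both do. By (F1), the rays $[\gamma_n^{-1}o,\eta)$ and $[\gamma_no,\xi)$ pass within bounded distance of $o$. Translating them shows that $\gamma_n\eta\to\eta'$ and $\gamma_n^{-1}\xi\to\xi'$. Also by (F1), $[\gamma_no,\xi)$ contains points $z_n$ converging to a point of the geodesic from $\xi$ to $\eta'$. Thus
$$b_\xi(\gamma_no)-|\gamma_n|=b_\xi(z_n)+b_{\gamma_no}(z_n)\to G(\xi,\eta').$$
Since $v'=[\gamma_n^{-1}\xi,\eta,s+t_n-b_\xi(\gamma_no)]$, the pair $(v,v')$ converges to
$$T(\xi,\eta,s;\xi',\eta',\tau):=\big([\xi,\eta',s],\ [\xi',\eta,s-\tau-G(\xi,\eta')]\big).$$
The map $T$ is a homeomorphism from the open set $\Omega=\{(\xi,\eta'),(\xi',\eta)\in\mathcal R\}$ onto $\mathrm{Reg}\times\mathrm{Reg}$.

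By (14) and dominated convergence, the second condition of Step 2 holds, and (13) reads
$$\sum_\gamma I_t(\gamma)\to\int_\Omega\big((Qf_1)\otimes(Qf_2)\big)\circ T\ d(\theta_0\otimes\theta).$$
By mixing, the left side tends to $\int f_1\,d\tilde m\int f_2\,d\tilde m$. By (2) and Fubini, this product equals the right side with $\theta$ replaced by $\theta_0$.

Since $f_1,f_2$ are arbitrary and $Q>0$, the measures $\theta_0\otimes\theta$ and $\theta_0\otimes\theta_0$ agree on $\Omega$. Every $(\xi',\eta',\tau)$ occurs in some point of $\Omega$, and $\theta_0$ has full support in $\partial X\times\partial X\times\mathbb R$. Hence $\theta=\theta_0$. In particular, (13) holds as $t\to\infty$ without passing to a subsequence.

Taking $I_t(\gamma)=e^{\int_o^{\gamma o}\varphi}h(|\gamma|-t)$ with $h\in C_c(\mathbb R)$, we get
$$\sum_\gamma e^{\int_o^{\gamma o}\varphi}h(|\gamma|-t)\to\check\mu_o(\partial X)\,\mu_o(\partial X)\int h.$$
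A nonzero $h$ supported in $(-1,0)$ gives (A) for large $n$.

### Step 4: Regular closed geodesics

Let $f\in C_c(SX)$ and $h\in C_c(\mathbb R)$. If $\gamma\neq\mathrm{id}$ has a regular axis, that axis is unique. Choose a point $x$ on it and put
$$I_t(\gamma)=e^{\int_x^{\gamma x}\varphi}\,h\big(d(x,\gamma x)-t\big)\int_{\operatorname{axis}(\gamma)}f.$$
Otherwise put $I_t(\gamma)=0$. When $I_t(\gamma)\ne0$ we can take $x\in D$, so the first condition of Step 2 holds.

Follow a test sequence. If infinitely many of the axes meet $D$, they subconverge to a geodesic from $\xi'$ to $\eta'$, which is regular by Corollary 4(c). So the second condition holds with $J=0$ when $(\xi',\eta')\notin\mathcal R$.

If $(\xi',\eta')\in\mathcal R$, then by (F3) and (F1) the axes are eventually regular and converge to the geodesic from $\xi'$ to $\eta'$. For convergent points $x_n$ on them,
$$d(x_n,\gamma_nx_n)-|\gamma_n|=b_{\gamma_nx_n}(x_n)+b_{\gamma_n^{-1}o}(x_n)\to G(\xi',\eta').$$
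Together with (14), this gives
$$J(\xi',\eta',\tau)=h\big(\tau+G(\xi',\eta')\big)\int(Qf)([\xi',\eta',s])\,ds.$$
Hence $\sum_\gamma I_t(\gamma)\to\int h\cdot\int f\,d\tilde m$.

Every nonnegative continuous function on $SM$ has the form $\sum_\gamma f\circ\gamma$ with $f$ as above. Projecting to $SM$ therefore proves (3) with two changes: singular geodesics are omitted, and a $j$-fold iterate of a primitive geodesic has an extra factor $1/j$.

### Step 5: The remaining geodesics are negligible

Represent each $c\in\mathcal C$ by an element $\gamma_c$ that translates a lift of $c$ meeting $D$. These elements are distinct.

If $c$ is singular, then $\psi=-\kappa$ on it, so $e^{\int_c\varphi}\le e^{-\kappa\ell(c)}u(\gamma_c)$. Singular geodesics thus contribute $O(te^{-\kappa t})$ to (3).

Every invariant probability measure $\nu$ has $\int\varphi\,d\nu<0$. Otherwise it would be an equilibrium state of zero entropy, whereas $m$ has positive entropy. By compactness there is $a>0$ with $\int_c\varphi\le-a\ell(c)$ for all closed geodesics $c$. If $c$ is a proper iterate of a primitive $c_0$, it follows that
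$$e^{\int_c\varphi}\le e^{-a\ell(c)/2}e^{\int_{c_0}\varphi}.$$
Each regular primitive $c_0$ has boundedly many iterates with $\ell(c)-t\in\operatorname{supp}h$. Moreover $e^{\int_{c_0}\varphi}\le w(\gamma_{c_0})$, and by (12) these weights sum to $O(t)$ over $\ell(c_0)\le t+C$. So regular proper iterates contribute $O(t^2e^{-at/2})$. This proves (3).

Finally, write $P=P(F)$. By approximation from above and below, (3) also holds for $h(\tau)=e^{P\tau}1_{(-\epsilon,0]}(\tau)$. That is,
$$e^{-Pt}\sum_{t-\epsilon<\ell(c)\le t}e^{\int_cF}\int_cf\ \longrightarrow\ \int_{-\epsilon}^0e^{P\tau}d\tau\cdot\int f\,dm.$$
Dividing by the case $f=1$ gives equidistribution. If $P>0$, the case $f=1$, $\epsilon=1$ gives
$$\sum_{t-1<\ell(c)\le t}e^{\int_cF}\sim(1-e^{-P})\frac{e^{Pt}}{Pt}.$$
Summing over the windows ending at $t,t-1,t-2,\dots$ gives the asymptotic $e^{Pt}/(Pt)$. ∎
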